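\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\injdim}{injdim}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\projdim}{projdim}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Tor}{Tor}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innercustomtheorem}{Theorem}
\newenvironment{customtheorem}[1]
  {\renewcommand\theinnercustomtheorem{#1}\innercustomtheorem}
  {\endinnercustomtheorem}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
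\newtheorem{para}[theorem]{}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Socles and finite injective dimension of Hom]{Socles of injective resolutions and finite injective dimension of Hom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short elementary proofs of the two freeness theorems by which Ghosh and Takahashi established the Auslander-Reiten conjecture for modules $M$ with $\Hom_R(M,R)$ or $\Hom_R(M,M)$ of finite injective dimension. Both proofs examine the socle of a complex of injective modules. The first also removes a depth hypothesis. We further show that a local ring is Gorenstein as soon as $\Hom_R(M,M)$ has finite injective dimension for some finitely generated $M\ne0$.
\end{abstract}

\maketitle

\section{Introduction}

\begin{setup}
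Except where we say otherwise, $(R,\fm,k)$ denotes a commutative Noetherian local ring, $d=\dim(R)$ and $t=\depth(R)$. The letters $L$, $M$ and $N$ stand for finitely generated $R$-modules, and $M^*:=\Hom_R(M,R)$.
\end{setup}

Ghosh and Takahashi \cite{GT} found two criteria for $M$ to be free. Each combines finite injective dimension of a Hom module with the vanishing of finitely many Ext modules. The aim of this note is to prove both criteria directly from the basic properties of injective resolutions. We obtain them in the following forms.

\begin{customtheorem}{\ref{thm:first}}
Suppose that $M,N\ne0$ and $\Ext_R^i(M,N)=0$ for $1\le i\le d$. Then $\injdim_R\Hom_R(M,N)<\infty$ if and only if $M$ is free and $\injdim_RN<\infty$.
\end{customtheorem}

\begin{customtheorem}{\ref{thm:second}}
Suppose that $M\ne0$, that $\Ext_R^i(M,R)=0$ for $1\le i\le t$, and that $\Ext_R^j(M,M)=0$ for $1\le j\le t-1$. If $\injdim_R\Hom_R(M,M)<\infty$, then $M$ is free and $R$ is Gorenstein.
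\end{customtheorem}

Theorem~\ref{thm:first} is \cite[Thm.~2.5]{GT} without its hypothesis $\depth(N)=d$, so it also answers \cite[Ques.~2.9]{GT}. Since $t\le d$, Theorem~\ref{thm:second} contains \cite[Thm.~2.15]{GT}, where the ranges are $1\le i\le 2d+1$ and $1\le j\le\max\{1,d-1\}$.

The motivation for these criteria is the commutative form of a conjecture of Auslander and Reiten.

\begin{conjecture}\cite{AR75}\label{conj}
Over a commutative Noetherian ring $R$, every finitely generated module $M$ with $\Ext_R^{>0}(M,M\oplus R)=0$ is projective.
\end{conjecture}

It has been proved, for instance, over complete intersections \cite{ADS93} and over Cohen-Macaulay normal rings \cite{KOT}; a longer list is given in \cite[Sec.~1]{GT}. The case settled in \cite[Cor.~1.3]{GT} now follows from Theorem~\ref{thm:first} alone.

\begin{corollary}[=\ref{cor:ARC}]
Conjecture~\ref{conj} holds for $M$ if $M^*$ or $\Hom_R(M,M)$ has finite injective dimension.
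\end{corollary}

The earlier proofs known to us are as follows. (1) The proofs in \cite{GT} use Bass' conjecture (Theorem~\ref{Bass}), completion, canonical modules, local duality and the Krull--Schmidt theorem. The second criterion is proved there by induction on $d$, and for $d\ge2$ it rests on a freeness theorem of Kimura, Otake and Takahashi \cite{KOT}. (2) Rahro Zargar and Gheibi \cite[Thm.~4.6]{ZG} gave a short proof of the corollary in the derived category. Their method needs $\Ext^i_R(M,N)=0$ for all large $i$, so it does not yield either criterion. (3) Dey and Ghosh \cite[Sec.~4]{DG} extended the second criterion to pairs of modules and lowered the bound $2d+1$ to $t$. Their preparatory results \cite[3.1 and 3.3]{DG} use reduction modulo regular sequences, the Auslander transpose and another criterion from \cite{KOT}. In view of their work, what we offer in Theorem~\ref{thm:second} is the proof.

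The two proofs given here are independent of each other and use none of these tools. They involve no change of rings and no division into cases by dimension or depth. Apart from general homological algebra, they need only the textbook facts in \ref{facts}. Remark~\ref{rmk:credit} records the antecedents of the ideas.

We also recover the characterizations of Gorenstein rings in \cite[Thm.~3.6]{GT}, in a stronger form.

\begin{customtheorem}{\ref{thm:Gor}}
The ring $R$ is Gorenstein if and only if it satisfies one (equivalently, both) of the following conditions.
\begin{enumerate}[\rm (1)]
\item For some $M$ with $\Ext_R^i(M,R)=0$ for $1\le i\le t-1$, one has $M^*\ne0$ and $\injdim_RM^*<\infty$.
\item For some $M\ne0$, one has $\injdim_R\Hom_R(M,M)<\infty$.
\end{enumerate}
\end{customtheorem}

Part (2) answers \cite[Ques.~2.18]{GT}. Partial answers to Questions 2.9 and 2.18 of \cite{GT} appear in \cite{DG} and \cite{ZG} respectively, and related results on Ext modules of finite injective dimension appear in \cite{Ki}. We are not aware of an earlier complete answer to either question. For part (2), and nowhere else, we use the following classical result.

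\begin{theorem}[Bass' conjecture]\cite{PS73,Rob87}\label{Bass}
If $\injdim_RL<\infty$ for some $L\ne0$, then $R$ is Cohen-Macaulay.
\end{theorem}

\section{Criteria for freeness}

\begin{para}\label{facts}
Let $E$ be the injective hull of $k$. It is a faithful module, and each of its elements is killed by a power of $\fm$. For any module $X$, write $\Soc X=(0:_X\fm)\cong\Hom_R(k,X)$. We recall three standard facts.
\begin{enumerate}[\rm (1)]
\item If $L\ne0$ and $\injdim_RL<\infty$, then $\injdim_RL=t$ and $\Ext_R^t(k,L)\ne0$; see \cite[3.1.14 and 3.1.17]{BH93}.

\item If $L\ne0$ and $s=\depth(L)$, then $s\le d$ and $\Ext^s_R(k,L)\ne0$. The differential of a minimal injective resolution $I$ of $L$ vanishes on socles, and $I^s$ contains a copy of $E$; see \cite[1.2.8, 1.2.12 and 3.2.9]{BH93}.

\item For an injective module $Y$, one has
\[
\Tor_i^R(M,Y)\cong\Hom_R(\Ext_R^i(M,R),Y)\quad\text{for all }i\ge0.
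\]
For $i=0$, this isomorphism sends $x\otimes y$ to the map $f\mapsto f(x)y$. Indeed, if $F$ is a resolution of $M$ by free modules of finite rank, the same formula defines an isomorphism $F\otimes_RY\cong\Hom_R(F^*,Y)$, and the exact functor $\Hom_R(-,Y)$ commutes with homology.
\end{enumerate}
\end{para}

We begin with the first criterion.

\begin{theorem}\label{thm:first}
Suppose that $M,N\ne0$ and $\Ext_R^i(M,N)=0$ for $1\le i\le d$. Then $\injdim_R\Hom_R(M,N)<\infty$ if and only if $M$ is free and $\injdim_RN<\infty$.
\end{theorem}

\begin{proof}
Put $H=\Hom_R(M,N)$. If $M$ is free, then $H\cong N^r$ with $r\ge1$. So it suffices to assume that $\injdim_RH<\infty$ and to prove that $M$ is free.

Let $(F,\partial)$ be a minimal free resolution of $M$, and $(I,\delta)$ a minimal injective resolution of $N$. Consider the total complex $J=\Hom_R(F,I)$, with
\[
J^n=\bigoplus_{i+j=n}\Hom_R(F_i,I^j)\quad\text{and differential}\quad f\longmapsto\delta f-(-1)^nf\partial .
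\]
Its terms are injective, and its $n$th cohomology is $\Ext_R^n(M,N)$. Hence, with $Z=\Ker(J^d\to J^{d+1})$, the sequence
\[
0\to H\to J^0\to\cdots\to J^{d-1}\to Z\to0
\]
is exact; for $d=0$ this reads $H\cong Z$. As $\injdim_RH\le d$ by \ref{facts}.(1), the module $Z$ is injective. Write $J^d=Z\oplus W$.

If $f\in\Soc J^d$, then $\delta f=0$ since $I$ is minimal, and $f\partial=0$ since $F$ is minimal. Thus $\Soc J^d\subseteq Z$, and so $\Soc W=0$. Consequently, $Z$ contains every element of $J^d$ that is killed by a power of $\fm$.

Let $s=\depth(N)$, and fix a copy of $E$ in $I^s$. Every map $f\colon F_{d-s}\to E$ is an element of $J^d$ killed by a power of $\fm$, so it lies in $Z$. Since $\delta f$ and $f\partial$ belong to different summands of $J^{d+1}$, we get $f\partial_{d-s+1}=0$. As $E$ is faithful, it follows that $\partial_{d-s+1}=0$. Therefore $p:=\projdim_RM\le d$.

Finally, $\Ext_R^p(M,N)$ is the cokernel of $\Hom_R(\partial_p,N)$, whose image lies in $\fm\Hom_R(F_p,N)$. It is nonzero by Nakayama's lemma, so the hypothesis forces $p=0$.
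\end{proof}

\begin{corollary}\label{cor:ARC}
Let $R$ be a commutative Noetherian ring, not necessarily local. Suppose that $\Ext_R^{>0}(M,M\oplus R)=0$, and that $M^*$ or $\Hom_R(M,M)$ has finite injective dimension. Then $M$ is projective.
\end{corollary}

\begin{proof}
The hypotheses localize. For each prime $\fp$ with $M_\fp\ne0$, Theorem~\ref{thm:first} with $N=R_\fp$ or $N=M_\fp$ shows that $M_\fp$ is free.
\end{proof}

We turn to the second criterion.

\begin{theorem}\label{thm:second}
Suppose that $M\ne0$, that $\Ext_R^i(M,R)=0$ for $1\le i\le t$, and that $\Ext_R^j(M,M)=0$ for $1\le j\le t-1$. If $\injdim_R\Hom_R(M,M)<\infty$, then $M$ is free and $R$ is Gorenstein.
\end{theorem}

\begin{proof}
If $M$ is free, then $R$ is a direct summand of $\Hom_R(M,M)$, and hence is Gorenstein. Assume that $M$ is not free. The hypotheses pass to nonzero direct summands, so we may assume that $M$ has no nonzero free summand. This means that $f(M)\subseteq\fm$ for all $f\in M^*$.

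Let $I$ be an injective resolution of $M$. By \ref{facts}.(1), the module $H=\Hom_R(M,M)$ has an injective resolution $Q$ with $Q^j=0$ for $j>t$. We shall construct chain maps
\[
Q\xrightarrow{\ \varphi\ }\Hom_R(M,I)\xrightarrow{\ \psi\ }Q
\]
that extend the identity of $H$, with $\varphi$ vanishing on socles.

By \ref{facts}.(3), $\Tor_i^R(M,Q^j)=0$ for $1\le i\le t$ and all $j$. Put $Z^j=\Ker(Q^j\to Q^{j+1})$, so that $Z^0=H$ and $Z^t=Q^t$. Dimension shifting gives
\[
\Tor_1^R(M,Z^j)\cong\Tor_{t-j+1}^R(M,Q^t)=0\quad\text{for }1\le j\le t.
\]
Therefore the sequence
\[
0\to M\otimes_RH\to M\otimes_RQ^0\to\cdots\to M\otimes_RQ^t\to0
\]
is exact. By the comparison theorem, the evaluation map $M\otimes_RH\to M$ extends to a chain map $\alpha\colon M\otimes_RQ\to I$. Define $\varphi(q)(x)=\alpha(x\otimes q)$. Then $\varphi$ is a chain map extending the identity of $H$. If $q\in\Soc Q^j$ and $x\in M$, then $f(x)q=0$ for all $f\in M^*$, so $x\otimes q=0$ in $M\otimes_RQ^j$ by \ref{facts}.(3). Thus $\Hom_R(k,\varphi)=0$.

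The hypothesis on $\Ext_R^j(M,M)$ says that
\[
0\to H\to\Hom_R(M,I^0)\to\cdots\to\Hom_R(M,I^t)
\]
is exact. Since each $Q^j$ is injective, the identity of $H$ extends successively to maps $\psi^j\colon\Hom_R(M,I^j)\to Q^j$ for $0\le j\le t$ that commute with the differentials. As $Q^j=0$ for $j>t$, they form a chain map $\psi$.

The endomorphism $\psi\varphi$ of the injective resolution $Q$ extends the identity of $H$, so it is homotopic to the identity of $Q$. But $\Hom_R(k,\psi\varphi)=0$. Hence $\Ext_R^i(k,H)=0$ for all $i$. Since $H\ne0$, this contradicts \ref{facts}.(2).
\end{proof}

Neither the vanishing of $\Ext_R^d(M,N)$ in Theorem~\ref{thm:first} nor that of $\Ext_R^t(M,R)$ in Theorem~\ref{thm:second} can be dropped.

\begin{example}
Let $R$ be a discrete valuation ring, and $M=N=k$. Then $d=t=1$, so the remaining vanishing conditions are empty. The module $\Hom_R(k,k)$ has finite injective dimension, but $k$ is not free.
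\end{example}

\begin{remark}\label{rmk:credit}
The vanishing of the differential of $\Hom_R(F,I)$ on socles is classical. It accounts for Foxby's formula \cite{Fo77} for the Bass numbers of $\mathbf{R}\!\Hom_R(M,N)$, on which the argument of \cite{ZG} is based. The additional step in Theorem~\ref{thm:first} is to split off the $d$-cocycles, after which the higher Ext modules play no role.

The isomorphism \ref{facts}.(3) goes back to Cartan and Eilenberg. Our use of socle elements to detect a free summand in Theorem~\ref{thm:second} is close in spirit to \cite[Prop.~3.3.(2)]{KOT}, the criterion applied in \cite{DG}. Analogues of both theorems for tensor products of finite projective dimension are due to Celikbas, Dey and Kobayashi \cite[Thm.~1.4]{CDK}.
\end{remark}

\section{Characterizations of the Gorenstein property}

Peskine and Szpiro \cite{PS73} proved that $R$ is Gorenstein if some nonzero quotient ring of $R$ has finite injective dimension over $R$; see \cite{FF07} for extensions to local homomorphisms of commutative rings. To treat $\Hom_R(M,M)$, we need a version for noncommutative algebras. The surjection $\pi$ below is a functorial form of a known formula for the number of generators of a module of finite injective dimension, cf.~\cite[Cor.~4.8]{ZG}. Our observation is that it respects multiplication on both sides.

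\begin{proposition}\label{prop:algebra}
Let $\Lambda\ne0$ be an associative unital $R$-algebra that is finitely generated as an $R$-module. If $\injdim_R\Lambda<\infty$, then $R$ is Gorenstein.
\end{proposition}

\begin{proof}
By Theorem~\ref{Bass}, $R$ is Cohen-Macaulay. Choose a system of parameters $\mathbf{x}$, and write $\Soc(R/\mathbf{x}R)\cong k^r$. Then $r\ge1$ is the type of $R$, and we must show that $r=1$; see \cite[3.2.10]{BH93}.

By \ref{facts}.(1), $V:=\Ext_R^d(k,\Lambda)$ is nonzero and $\Ext_R^{d+1}(-,\Lambda)=0$. The Koszul resolution of $R/\mathbf{x}R$ and the inclusion $k^r\hookrightarrow R/\mathbf{x}R$ therefore give a surjection
\[
\pi\colon\Lambda\twoheadrightarrow\Lambda/\mathbf{x}\Lambda\cong\Ext_R^d(R/\mathbf{x}R,\Lambda)\twoheadrightarrow\Ext_R^d(k^r,\Lambda)=V^r,
\]
which is natural with respect to $R$-linear endomorphisms of $\Lambda$. Left and right multiplications are such endomorphisms. So $V$ is a $\Lambda$-bimodule, and $\pi$ is a map of bimodules. Writing $\pi(1)=(v_1,\dots,v_r)$, we have
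\[
\pi(a)=(av_1,\dots,av_r)=(v_1a,\dots,v_ra)\quad\text{for all }a\in\Lambda.
\]
In particular, $V=v_1\Lambda$. If $av_1=0$, then $aV=av_1\Lambda=0$, and hence $\pi(a)=0$. Since $\pi$ is onto, this says that the first projection $V^r\to V$ is injective. As $V\ne0$, we conclude that $r=1$.
\end{proof}

\begin{theorem}\label{thm:Gor}
The ring $R$ is Gorenstein if and only if it satisfies one (equivalently, both) of the following conditions.
\begin{enumerate}[\rm (1)]
\item For some $M$ with $\Ext_R^i(M,R)=0$ for $1\le i\le t-1$, one has $M^*\ne0$ and $\injdim_RM^*<\infty$.
\item For some $M\ne0$, one has $\injdim_R\Hom_R(M,M)<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
A Gorenstein ring satisfies both conditions with $M=R$. If (2) holds, apply Proposition~\ref{prop:algebra} to $\Lambda=\Hom_R(M,M)$.

Assume (1). We use a variant of the splitting argument in \cite[proof of Thm.~2.3]{GT}. Dualizing a minimal free resolution $F$ of $M$ gives an exact sequence
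\[
0\to M^*\to F_0^*\to\cdots\to F_t^*\to T\to0
\]
for some module $T$. By dimension shifting and \ref{facts}.(1),
\[
\Ext_R^1(F_0^*/M^*,M^*)\cong\Ext_R^{t+1}(T,M^*)=0.
\]
So $M^*$ is a direct summand of $F_0^*$. It is thus a nonzero free module of finite injective dimension, and $R$ is Gorenstein.
\end{proof}

\begin{remark}
Condition (2) of \cite[Thm.~3.6]{GT} implies condition (1) above, and each of its conditions (3), (4) and (5) implies condition (2) above. All four hold with $M=R$ when $R$ is Gorenstein. Hence Theorem~\ref{thm:Gor} contains that theorem.
\end{remark}

\end{document}
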